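# Completeness for coalgebraic logics with guarded iterative axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The completeness theorem of Kupke, Kurz and Venema for the cover modality depends on the fact that their axioms do not nest modalities. We prove a completeness theorem, uniform in the type functor, for a class of axioms of unbounded modal depth. An axiom is *guarded* if its nested modalities lie below positive occurrences of a fixed S4 box which dominates them.

Our main result states that for every set functor, every finite set of guarded axioms is complete for the finite coalgebras validating it. The logic is decidable whenever its one-step fragment is. If the functor preserves finite sets, infinite sets of axioms are allowed. No normality, monotonicity or weak pullback preservation is required of the underlying logic. The theorem contains both Lewis' theorem on non-iterative logics and the Fine–Zakharyaschev theorem on cofinal subframe logics.

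We also characterize guarded logics by a closure property, and show that they can have non-elementary complexity. Omitting any of the three conditions in the notion of guardedness leads to undecidable logics.

## 1. Introduction

Coalgebraic logic aims to treat the modal logics of relational, probabilistic, weighted and neighbourhood structures by arguments in which the type of structure, a set functor $T$, is a parameter [4]. For completeness this programme has been very successful. Pattinson [18] reduced completeness to a property of single transition steps, and Schröder [21] gave a generic construction of finite models. Kupke, Kurz and Venema [13] axiomatized the cover modality $\nabla$ of Moss [17] for every standard functor preserving weak pullbacks.

These theorems concern the class of *all* $T$-coalgebras, whose logic has axioms of modal depth one. The restriction on depth is what permits derivations to be stratified in [13]. Many natural classes of systems, however, are defined by *iterative* axioms, in which modalities are nested. Transitivity, well-foundedness, confluence, and introspection for probabilities or conditionals are examples. Stratification does not apply to them, and Lewis' theorem [15], which gives the finite model property for finitely many arbitrary non-iterative axioms, stops at the same point.

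There are generic results beyond this point. Pattinson and Schröder [19] reduce the finite model property to the existence of finite algebras, and give sufficient conditions for the latter. Canonical model methods [22, 5] handle certain frame conditions under hypotheses on the functor, but do not produce finite models. Forster and Schröder [8] caution against expecting results for iterative axioms that are as general as those for non-iterative ones. Indeed, a few equations of depth two suffice to encode an unsolvable word problem.

For one functor and one modality a broad theorem has long been known. Fine [7] and Zakharyaschev [23] proved that all subframe logics, and more generally all cofinal subframe logics, above K4 have the finite model property. Their notion of subframe is based on deleting states, and this operation is not available for a general functor. One cannot delete a point from the support of a probability distribution, or an argument from a tuple.

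In this paper we prove a theorem which has the generality of Lewis' result as regards the modalities, and that of Fine and Zakharyaschev as regards the nesting. Suppose that a logic defines an S4 box $\blacksquare$. We say that $\blacksquare$ *dominates* a modality $\heartsuit$ if
$$\blacksquare(p\leftrightarrow q)\to(\heartsuit p\leftrightarrow\heartsuit q)$$
is a theorem. *Guarded* formulas are generated by a single clause: in the monotone arguments of a non-iterative formula one may substitute formulas $\blacksquare\varphi$, where $\varphi$ is guarded and uses only dominated modalities. Theorem 3.5 states:

> *For every set functor, every finite set of guarded axioms is sound and complete for the finite coalgebras that validate it.*

The class includes non-canonical axioms such as those of Löb and McKinsey. It also includes axioms that mix the guard with arbitrary, possibly non-monotone, modalities.

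Our proof replaces the deletion of states by their identification, which every functor supports. Given an algebra for the logic, we construct a finite partition of its Stone space with the following property: each cell has a distinguished one-step behaviour, and every point of the cell sees, through the guard, a point of that cell with this behaviour. The cells then form a finite coalgebra. The quotient map need not be a coalgebra morphism, but it behaves like one at sufficiently many points to preserve guarded axioms.

**Overview.** Section 2 fixes the setting. Section 3 introduces guarded axioms and states the main theorem. The partitions are constructed in Section 4, and the theorem is proved in Section 5. Section 6 transfers it to the derivation system of [13]. In Section 7 we characterize guarded logics and determine the limits of the result.

## 2. Preliminaries

### 2.1. Coalgebras and modalities

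Throughout, $T$ is an arbitrary set functor and $\Lambda$ is a set of modalities of finite arity. Each $n$-ary $\heartsuit\in\Lambda$ is interpreted by a *predicate lifting*. This is a family of maps $[\![\heartsuit]\!]_X:(PX)^n\to PTX$ such that
$$(Tf)^{-1}[\![\heartsuit]\!]_Y(\bar a)=[\![\heartsuit]\!]_X(f^{-1}\bar a)\qquad\text{for all } f:X\to Y .$$
Formulas are built from propositional variables by Boolean connectives and modalities.

An *algebra* is a Boolean algebra with an arbitrary operation for each modality. A coalgebra $\mathbb Y=(Y,\zeta:Y\to TY)$ has the *complex algebra* $PY$, with $\heartsuit(\bar a)=\zeta^{-1}[\![\heartsuit]\!]_Y(\bar a)$. A *model* is a coalgebra with a valuation of the variables. A formula is *valid* in an algebra if it takes the value $1$ under all valuations, and valid in a coalgebra if it is valid in the complex algebra.

**Definition 2.1.** A *one-step formula* is a Boolean combination of formulas $\heartsuit(\bar\pi)$ with purely Boolean arguments. A *non-iterative formula* is a Boolean combination of variables and one-step formulas.

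Under a valuation in $PX$, a one-step formula defines a subset of $TX$. It is *$T$-valid* if this subset is $TX$, for all $X$ and all valuations.

**Definition 2.2.** A set $\Lambda_0\subseteq\Lambda$ is *locally finite* if for each finite $Y$ there are only finitely many sets $[\![\heartsuit]\!]_Y(\bar a)$ with $\heartsuit\in\Lambda_0$.

Every finite set of modalities is locally finite. If $T$ preserves finite sets, then every set of modalities is.

**Example 2.3.**

1. The power set functor gives Kripke frames, with the usual $\Box$.
2. The neighbourhood functor, and its polyadic versions, give modalities that obey no law except replacement of equivalents.
3. The finite distribution functor has the modalities $L_r$, read "with probability at least $r$".
4. Let $B_NX$ consist of the finitely supported maps $X\to\{0,\dots,N\}$, where $B_Nf$ adds multiplicities and truncates at $N$. It has the graded modalities $\Diamond_k$, read "at least $k$ successors", for $1\le k\le N$.
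5. Let $T$ be standard (it preserves inclusions) and preserve weak pullbacks, and let $\overline T$ be its relation lifting. Each $s\in T\{1,\dots,n\}$ gives an $n$-ary modality
$$[\![\nabla_s]\!]_X(\bar a)=\{t\in TX\mid (t,s)\in\overline T\{(x,i)\mid x\in a_i\}\}.$$
Reading $\nabla_s(\bar\varphi)$ as $\nabla(T\bar\varphi)s$, one obtains the finitary Moss language with proposition letters; compare [14].

### 2.2. Logics and their algebras

**Definition 2.4.** A *$T$-logic* is a set of formulas that contains the tautologies and the $T$-valid one-step formulas, and is closed under modus ponens, replacement of equivalents and substitution. We write $\mathbf L_T(\Gamma)$ for the least $T$-logic containing $\Gamma$.

For a $T$-logic $L$, we write $\Delta\vdash_L\varphi$ if $\varphi$ follows from $L\cup\Delta$ by modus ponens and replacement of equivalents. An *$L$-algebra* is an algebra in which all members of $L$ are valid.

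We include all $T$-valid one-step formulas only to avoid choosing an axiomatization. Any system that derives their substitution instances can be used instead. Section 6 verifies this for the system of [13].

We identify a nontrivial algebra $A$ with the clopen subsets of its Stone space $X$. A *partition* always means a finite partition into nonempty clopen *cells*. The following lemma is our only use of the one-step axioms.

**Lemma 2.5.** *Let $A$ be a nontrivial algebra for a $T$-logic, let $r:X\to Y$ be a map with clopen fibres to a finite set, and let $\Lambda_0$ be locally finite. Then there are only finitely many sets $\heartsuit(r^{-1}\bar a)$ with $\heartsuit\in\Lambda_0$. Moreover, for each $x\in X$ there is a $t\in TY$ such that*
$$x\in\heartsuit(r^{-1}\bar a)\iff t\in[\![\heartsuit]\!]_Y(\bar a)\qquad\text{for all }\heartsuit\in\Lambda_0\text{ and all }\bar a .$$

*Proof.* Let $Y=\{1,\dots,n\}$. Using variables $v_y$, define
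$$\pi_y=v_y\wedge\bigwedge_{y'<y}\neg v_{y'}\ \ (y<n),\qquad \pi_n=\bigwedge_{y'<n}\neg v_{y'},\qquad \pi_a=\bigvee_{y\in a}\pi_y .$$
Under any valuation in a set $Z$, the formulas $\pi_y$ define the fibres of a map $Z\to Y$.

Suppose that a Boolean combination of sets $[\![\heartsuit]\!]_Y(\bar a)$ equals $TY$. By naturality, the same combination of the formulas $\heartsuit(\pi_{\bar a})$ is $T$-valid, and hence valid in $A$. The valuation $v_y\mapsto r^{-1}(y)$ shows that the same combination of the sets $\heartsuit(r^{-1}\bar a)$ equals $X$.

Consequently $[\![\heartsuit]\!]_Y(\bar a)\mapsto\heartsuit(r^{-1}\bar a)$, for $\heartsuit\in\Lambda_0$, extends to a Boolean homomorphism $h$ from a finite subalgebra of $PTY$ to $A$. This gives the first statement. For the second, take the atom $e$ of this subalgebra with $x\in h(e)$, and choose $t\in e$. ∎

## 3. The derivation system

### 3.1. Guards

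**Definition 3.1.** Let $L$ be a $T$-logic and let $\blacksquare p$ be a non-iterative formula in one variable. We say that $\blacksquare$ *dominates* $\heartsuit$ if $L$ contains
$$\bigwedge_i\blacksquare(p_i\leftrightarrow q_i)\to(\heartsuit\bar p\leftrightarrow\heartsuit\bar q).$$
We call $\blacksquare$ a *guard* for $L$ if it dominates the modalities occurring in it, and $L$ contains the S4 laws
$$\blacksquare\top,\qquad \blacksquare(p\wedge q)\leftrightarrow\blacksquare p\wedge\blacksquare q,\qquad \blacksquare p\to p,\qquad \blacksquare p\to\blacksquare\blacksquare p .$$
We put $\blacklozenge=\neg\blacksquare\neg$.

A guard is not required to dominate all modalities.

**Example 3.2.**

1. Every logic has the trivial guard $\blacksquare p=p$.
2. If $\Box$ is normal and $L$ contains $\Box p\to\Box\Box p$, then $\blacksquare p=p\wedge\Box p$ is a guard.
3. Let $T$ be standard and preserve weak pullbacks. Then $T$ preserves inverse images and finite intersections, so $[\![\Box]\!]_X(a)=Ta$ defines a normal modality, the *support box*. On a finite coalgebra it is the Kripke box of the relation that links $y$ to the members of the least set $a$ with $\zeta(y)\in Ta$.

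   By naturality along inclusions, $\bigwedge_i\Box(p_i\leftrightarrow q_i)\to(\heartsuit\bar p\leftrightarrow\heartsuit\bar q)$ is $T$-valid for every $\heartsuit$. So the axiom $\Box p\to\Box\Box p$ produces a guard dominating *all* modalities. If $T1$ is finite, the support box is definable in Moss' language, as $\bigvee_{s\in T1}\nabla_s(p)$.

### 3.2. Guarded axioms

Fix $L$ and a guard $\blacksquare$. A non-iterative formula $\chi(\bar p,\bar q)$ is *monotone in $\bar q$* if $L$ contains $\chi(\bar p,\bar q)\to\chi(\bar p,\bar q\vee\bar q')$, where the disjunction with fresh variables $\bar q'$ is taken coordinatewise.

**Definition 3.3.** The *guarded formulas* form the least class with the following property. Let $m\ge0$, let $\chi(\bar p,q_1,\dots,q_m)$ be non-iterative and monotone in $\bar q$, and let $\varphi_1,\dots,\varphi_m$ be guarded formulas all of whose modalities are dominated. Then
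$$\chi(\bar p,\blacksquare\varphi_1,\dots,\blacksquare\varphi_m)$$
is guarded. The logic $L$ is *guarded* if $L=\mathbf L_T(\Gamma)$ for a set $\Gamma$ of guarded formulas.

The case $m=0$ gives all non-iterative formulas. The formulas $\varphi_i$ may share variables with $\chi$ and with each other.

The side conditions are not an additional restriction on the shape of the axioms. The formulas expressing monotonicity, domination and the S4 laws are themselves guarded, so one may always include them in $\Gamma$.

**Example 3.4.** In the situation of Example 3.2(2), $\Box\varphi$ is equivalent to $\blacksquare\Box\blacksquare\varphi$, so we may use $\Box$ in place of $\blacksquare$ in Definition 3.3. Up to equivalence, the following are guarded.

1. Transitivity, which can be written $\Box p\to\blacksquare\Box p$.
2. Confluence $\Box\Diamond p\vee\Box\Diamond\neg p$, and linearity $\Box(\blacksquare p\to q)\vee\Box(\blacksquare q\to p)$.
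3. Löb's axiom $\Diamond(\Box p\wedge\neg p)\vee\Box p$, and McKinsey's axiom $\Diamond\Box p\vee\Diamond\Box\neg p$.
4. The introspection axioms $\heartsuit\bar p\to\Box\heartsuit\bar p$ and $\neg\heartsuit\bar p\to\Box\neg\heartsuit\bar p$, for any dominated $\heartsuit$. Instances are $L_rp\to L_1L_rp$ and, for a conditional, $(p\Rightarrow q)\to\Box(p\Rightarrow q)$.
5. Every formula built by $\wedge$, $\vee$ and $\Box$ from non-iterative formulas in dominated modalities.
6. The formula $\heartsuit p\to\heartsuit(p\wedge\Box\neg p)$, for any monotone $\heartsuit$.

### 3.3. Soundness and completeness

We can now state our main result. Its proof is given at the end of Section 5.

**Theorem 3.5.** *Let $T$ be any set functor, and let $L=\mathbf L_T(\Gamma)$, where $\Gamma$ consists of formulas that are guarded with respect to a guard $\blacksquare$ for $L$. Assume that the modalities occurring in $\Gamma$ form a locally finite set. Then for every finite set $\Delta\cup\{\varphi\}$ of formulas the following are equivalent:*

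1. *$\Delta\vdash_L\varphi$;*
2. *$\varphi$ holds throughout every model which satisfies $\Delta$ everywhere and whose coalgebra validates $\Gamma$;*
3. *the same holds for all finite such models.*

*If $\Gamma$ is finite, it suffices in (3) to consider models whose size is at most a tower of twos of height $O(2^N)$, where $N$ is the total length of $\Gamma$, $\blacksquare$, $\Delta$ and $\varphi$. If in addition $T$-validity of one-step formulas is decidable, then so is $\vdash_L$.*

**Remark 3.6.** The local finiteness assumption holds whenever $\Gamma$ is finite or $T$ preserves finite sets. It cannot simply be omitted. For the constant functor $\mathbb N$, with a nullary modality $c_n$ for each value $n$, the axioms $\neg c_n$ $(n\in\mathbb N)$ are consistent but have no nonempty model.

## 4. Settled partitions

In this section $A$ is a nontrivial $L$-algebra with Stone space $X$, $\blacksquare$ is a guard for $L$, and $\Lambda_d$ is a locally finite set of dominated modalities.

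### 4.1. Types

Write $x\le y$, and say that $x$ *sees* $y$, if $x\in\blacksquare a$ implies $y\in a$ for all $a\in A$. By the usual representation of S4 algebras, $\le$ is a preorder, and
$$x\in\blacksquare a\iff{\uparrow}x\subseteq a,\qquad\qquad x\in\blacklozenge a\iff{\uparrow}x\cap a\ne\varnothing .$$
A point sees a set if it sees one of its members. The clopen upsets are the elements $u$ with $u=\blacksquare u$.

Let $u$ be a clopen upset and suppose $a_i\cap u=b_i\cap u$ for all $i$. Then $u\subseteq\blacksquare(a_i\leftrightarrow b_i)$, and so for every dominated $\heartsuit$ we have
$$\heartsuit(\bar a)\cap u=\heartsuit(\bar b)\cap u. \tag{4.1}$$

**Definition 4.1.** Let $Q$ be a partition of a clopen upset $u$. Two points of $u$ are *$Q$-equivalent* if they lie in the same cell and in the same sets $\heartsuit(\bar a)$, where $\heartsuit\in\Lambda_d$ and each $a_i$ is a union of cells. The equivalence classes are the *$Q$-types*.

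The partition is *settled* if each cell $q$ contains a $Q$-type $q^*$ with $q\subseteq\blacklozenge q^*$.

By Lemma 2.5 there are finitely many $Q$-types, and each is clopen.

**Lemma 4.2.** *Let $Q$ and $Q'$ be partitions of clopen upsets that both contain the clopen upset $o$. If $Q$ and $Q'$ induce the same partition of $o$, then $Q$-equivalence and $Q'$-equivalence coincide on $o$.*

*Proof.* Each union of $Q$-cells agrees on $o$ with a union of $Q'$-cells, and conversely. Now apply (4.1). ∎

### 4.2. Existence of settled partitions

Splitting cells into their types does not in general produce a settled partition, since the splitting creates new types. We avoid this regress in two ways. We work downwards, and a point that sees an existing cell of its own colour is placed in that cell. The remaining cells are split in a manner that cannot be detected from the points that will serve as their representatives.

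**Theorem 4.3.** *Every partition of $X$ has a settled refinement.*

*Proof.* Call the $n$ cells of the given partition *colours*. Let $\Theta(x)$ be the set of colours that $x$ sees, and put
$$u_m=\{x\in X\mid |\Theta(x)|\le m\}.$$
These sets are clopen upsets, with $u_0=\varnothing$ and $u_n=X$. By induction on $m$ we construct a settled partition of $u_m$ in which each cell lies within one colour. For $m=0$ take the empty partition.

Let $Q$ be such a partition of $u=u_m$, and put $w=u_{m+1}\setminus u$. Every successor of a point of $w$ lies in $u\cup w$. Furthermore,
$$\text{if } x\le y \text{ and } x,y\in w,\text{ then }\Theta(x)=\Theta(y), \tag{4.2}$$
since $\Theta(y)\subseteq\Theta(x)$ and both sets have $m+1$ elements.

*Step 1: enlarging the old cells.* Call $x\in w$ *old* if it sees a point of $u$ of its own colour, and *new* otherwise. Fix a linear order on $Q$, and add each old point to the first cell of its colour that it sees. This enlarges each $q\in Q$ to a clopen set $\bar q$ with
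$$\bar q\cap u=q,\qquad \bar q\subseteq\blacklozenge q .$$
For a colour $c$, let $f_c$ be the clopen set of new points of colour $c$. The sets $\bar q$ and the nonempty sets $f_c$ form a partition $R$ of $u_{m+1}$. We claim:
$$\text{if } x\in f_c \text{ and } x\le y\in w,\text{ then } y\text{ sees } f_c. \tag{4.3}$$
By (4.2), $y$ sees a point $z$ of colour $c$. Since $x$ is new and $x\le z$, the point $z$ neither belongs to $u$ nor sees a point of $u$ of colour $c$. Hence $z\in f_c$.

*Step 2: regions of constant view.* For $x\in w$, let $V(x)$ be the set of $R$-types that meet ${\uparrow}x\cap w$. For each set $\kappa$ of $R$-types, define
$$v_\kappa=\{x\in w\mid V(y)=\kappa\text{ for all }y\in{\uparrow}x\cap w\}.$$
The set $g_\kappa=\{y\in w\mid V(y)=\kappa\}$ is a Boolean combination of $w$ and the sets $\blacklozenge(e\cap w)$, for $R$-types $e$. Hence $v_\kappa=w\cap\blacksquare(\neg w\cup g_\kappa)$ is clopen.

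The sets $v_\kappa$ are pairwise disjoint, and each $u\cup v_\kappa$ is an upset. Every $x\in w$ sees some $v_\kappa$. Indeed, $V$ can only decrease along $\le$, so it suffices to choose $y\in{\uparrow}x\cap w$ with $V(y)$ minimal.

*Step 3: splitting the new cells.* Fix a linear order on the finitely many sets $\kappa$. Let $f_{c,\kappa}$ be the clopen set of those $x\in f_c$ for which $\kappa$ is the first index such that $x$ sees $v_\kappa$. The sets $\bar q$ and the nonempty sets $f_{c,\kappa}$ form a partition $Q'$ of $u_{m+1}$.

A point of $v_\kappa$ sees $v_\kappa$ and sees no $v_{\kappa'}$ with $\kappa'\ne\kappa$. Thus $f_c\cap v_\kappa=f_{c,\kappa}\cap v_\kappa$, and it follows that
$$Q'\text{ and }R\text{ induce the same partition of } u\cup v_\kappa . \tag{4.4}$$

*Step 4: $Q'$ is settled.* First consider a cell $\bar q$. The partitions $Q$ and $Q'$ agree on $u$. By Lemma 4.2, $q^*$ is contained in a single $Q'$-type, which lies within $\bar q$. This type is as required, because $\bar q\subseteq\blacklozenge q\subseteq\blacklozenge q^*$.

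Now consider a cell $f_{c,\kappa}$. Choose $x\in f_{c,\kappa}$, and choose $y\in v_\kappa$ with $x\le y$. By (4.3), $y$ sees $f_c$. Hence $\kappa=V(y)$ contains an $R$-type $e\subseteq f_c$.

We have $e\cap v_\kappa\subseteq f_{c,\kappa}$. By (4.4) and Lemma 4.2, the set $e\cap v_\kappa$ is contained in a single $Q'$-type. Every point of $f_{c,\kappa}$ sees some $y'\in v_\kappa$. Since $e\in\kappa=V(y')$, the point $y'$ sees a point of $e\cap w$, and that point lies in $v_\kappa$. Therefore $f_{c,\kappa}\subseteq\blacklozenge(e\cap v_\kappa)$, which finishes the proof. ∎

**Remark 4.4.** Suppose that $\Lambda_d$ consists of at most $N$ modalities, each of arity at most $N$. In the induction step $|R|\le|Q|+n$, the number $k$ of $R$-types is at most $|R|\cdot2^{N2^{N|R|}}$, and $|Q'|\le|Q|+n2^k$. Each of the $n$ steps thus costs a bounded number of exponentials. For $n\le2^N$, the size of the final partition is at most a tower of twos of height $O(2^N)$.

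## 5. Soundness and completeness

We keep $L$, $\blacksquare$, $A$ and $X$ as in the previous section. Let $\Lambda_0$ be a set of modalities containing those that occur in $\blacksquare$.

### 5.1. Dense retractions

**Definition 5.1.** Let $\mathbb Y=(Y,\zeta)$ be a finite coalgebra, and let $r:X\to Y$ have clopen fibres. A point $x$ is *exact* for $\heartsuit$ if, for all tuples $\bar a$ of subsets of $Y$,
$$x\in\heartsuit(r^{-1}\bar a)\iff\zeta(r(x))\in[\![\heartsuit]\!]_Y(\bar a).$$
We call $r$ a *dense retraction for $\Lambda_0$* if:

- **(R1)** for each $y\in Y$, some point of $r^{-1}(y)$ is exact for all modalities in $\Lambda_0$;
- **(R2)** every point sees a point of its own fibre that is exact for all dominated modalities in $\Lambda_0$.

Since $r^{-1}$ is a Boolean homomorphism, exactness extends to non-iterative formulas. If $x$ is exact for the modalities of a non-iterative $\chi$, then
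$$x\in\chi^A(r^{-1}\bar a)\iff r(x)\in\chi^{PY}(\bar a). \tag{5.1}$$

We write $[\psi]$ for the value of a formula in $A$, and $[\![\psi]\!]$ for its value in $\mathbb Y$.

**Proposition 5.2.** *Let $\Lambda_0$ be locally finite. Fix a valuation in $A$ and a finite subformula-closed set $\Sigma$ of formulas over $\Lambda_0$. Then there are a dense retraction $r$ for $\Lambda_0$ onto a finite coalgebra $\mathbb Y$, and a valuation on $\mathbb Y$, such that*
$$[\psi]=r^{-1}[\![\psi]\!]\qquad\text{for all }\psi\in\Sigma .$$

*Proof.* Let $\Lambda_d$ be the set of dominated modalities in $\Lambda_0$. By Theorem 4.3, the partition generated by the sets $[\psi]$, $\psi\in\Sigma$, has a settled refinement $Y$. Let $r$ send each point to its cell.

For each cell $y$ choose $x_y\in y^*$. By Lemma 2.5 we may choose $\zeta(y)\in TY$ so that $x_y$ is exact for $\Lambda_0$. This gives (R1). All points of $y^*$ agree with $x_y$ on the sets $\heartsuit(r^{-1}\bar a)$ with $\heartsuit\in\Lambda_d$, so they are exact for $\Lambda_d$. Since $y\subseteq\blacklozenge y^*$, we obtain (R2).

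Interpret each variable $p\in\Sigma$ by the set of cells contained in $[p]$. We prove the equation by induction on $\psi$, the Boolean cases being clear. For $\psi=\heartsuit(\bar\psi)$, exactness and the induction hypothesis give
$$y\in[\![\psi]\!]\iff x_y\in\heartsuit(r^{-1}[\![\bar\psi]\!])=[\psi].$$
Since $[\psi]$ is a union of cells, the right-hand side is equivalent to $y\subseteq[\psi]$. ∎

### 5.2. Preservation of guarded formulas

**Proposition 5.3.** *Let $r$ be a dense retraction for $\Lambda_0$ onto $\mathbb Y$. Every guarded formula over $\Lambda_0$ that is valid in $A$ is valid in $\mathbb Y$.*

*Proof.* Take any valuation on $\mathbb Y$, and define a valuation in $A$ by $[p]=r^{-1}[\![p]\!]$. By induction on guarded formulas $\varphi$ over $\Lambda_0$ we prove:

- **(a)** if $x\in[\varphi]$ is exact for the modalities of $\varphi$, then $r(x)\in[\![\varphi]\!]$;
- **(b)** if all modalities of $\varphi$ are dominated, then $[\blacksquare\varphi]\subseteq r^{-1}[\![\blacksquare\varphi]\!]$.

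Let $\varphi=\chi(\bar p,\blacksquare\varphi_1,\dots,\blacksquare\varphi_m)$ as in Definition 3.3. We may assume that each $q_i$ occurs in $\chi$. By (b) for the $\varphi_i$, and monotonicity of $\chi$ in $A$,
$$[\varphi]\subseteq\chi^A\bigl(r^{-1}[\![\bar p]\!],\,r^{-1}[\![\blacksquare\varphi_1]\!],\dots,r^{-1}[\![\blacksquare\varphi_m]\!]\bigr).$$
Now (a) follows from (5.1).

For (b), let $z\in[\blacksquare\varphi]$. By (R2), any $z'\ge z$ sees a point $x'$ of its own fibre that is exact for the dominated modalities. By transitivity $x'\in[\varphi]$, so (a) gives $r(z')=r(x')\in[\![\varphi]\!]$. We have shown that
$${\uparrow}z\subseteq r^{-1}[\![\varphi]\!].$$
Apply (R2) once more, to find a point $x\ge z$ in the fibre of $z$ that is exact for the dominated modalities. Then $x\in\blacksquare r^{-1}[\![\varphi]\!]$. The formula $\blacksquare p$ is non-iterative and its modalities are dominated. So (5.1) yields $r(z)=r(x)\in[\![\blacksquare\varphi]\!]$.

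Finally, if $[\varphi]=X$, then (a) and (R1) give $[\![\varphi]\!]=Y$. ∎

### 5.3. Proof of soundness and completeness

*Proof of Theorem 3.5.* A coalgebra validating $\Gamma$ validates $L$, and the two rules defining $\vdash_L$ preserve truth throughout a model. So (1) implies (2). Clearly (2) implies (3).

Suppose that $\Delta\nvdash_L\varphi$. Let $A$ be the algebra of formulas modulo the congruence $\Delta\vdash_L\psi\leftrightarrow\psi'$. It is an $L$-algebra, because $L$ is closed under substitution. Under its canonical valuation, all members of $\Delta$ have value $1$, while $\varphi$ does not.

Let $\Lambda_0$ consist of the modalities in $\Gamma$, $\blacksquare$, $\Delta$ and $\varphi$. This set is locally finite. Apply Proposition 5.2 to the subformulas of $\Delta\cup\{\varphi\}$. Since $r$ is surjective, the resulting finite model satisfies $\Delta$ everywhere and refutes $\varphi$. Its coalgebra validates $\Gamma$ by Proposition 5.3. Thus (3) implies (1). The bound on the size is given by Remark 4.4.

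For decidability, we search through the sets $Y$ within that bound. For each state we list all assignments of truth values to the finitely many formulas $\heartsuit(\pi_{\bar a})$, $\heartsuit\in\Lambda_0$, in the notation of Lemma 2.5. An assignment is realized in $TY$ precisely if the negation of the corresponding conjunction is not $T$-valid, and this can be decided. Each choice of realizable assignments determines a finite algebra for $\Lambda_0$, in which $\Gamma$, $\Delta$ and $\varphi$ can be checked. ∎

## 6. The cover modality

In this section $T$ is standard and preserves weak pullbacks, and the modalities are those of Example 2.3(5). Let $\mathbf M+\Gamma$ be the derivation system $\mathbf M$ of [13], over the language with proposition letters, extended with the axioms $\top\preccurlyeq\gamma$ for all substitution instances $\gamma$ of members of $\Gamma$.

Besides propositional reasoning, we use the following rules from [13, Section 6]. The first two are primitive, and the last two are derived there. Here $\Theta$ is a finite set of formulas.

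- **(∇1)** If $(\alpha,\beta)\in\overline TZ$ and $a\preccurlyeq b$ for all $(a,b)\in Z$, infer $\nabla\alpha\preccurlyeq\nabla\beta$.
- **(∇3)** If $\nabla\alpha\preccurlyeq b$ for all $\alpha\mathrel{\overline T{\in}}\Phi$, infer $\nabla(T\bigvee)\Phi\preccurlyeq b$.
- **(∇4a)** If $\top\preccurlyeq\bigvee\Theta$ and $\nabla\alpha\preccurlyeq b$ for all $\alpha\in T\Theta$, infer $\top\preccurlyeq b$.
- **(∇4b)** If the members of $\Theta$ are provably pairwise disjoint, infer $\nabla\alpha\wedge\nabla\alpha'\preccurlyeq\bot$ for distinct $\alpha,\alpha'\in T\Theta$.

**Corollary 6.1.** *Let $\Gamma$ satisfy the hypotheses of Theorem 3.5. An inequality is derivable in $\mathbf M+\Gamma$ iff it is valid in all finite $T$-coalgebras validating $\Gamma$.*

*Proof.* The rules of $\mathbf M$ preserve truth in any given model [13, Section 7], which gives soundness. For completeness, by Theorem 3.5 it suffices to derive all members of $\mathbf L_T(\Gamma)$. Replacement of equivalents follows from (∇1), and substitutions can be moved to the leaves of a derivation. So it remains to derive $\top\preccurlyeq\chi(\bar\psi)$ for a $T$-valid one-step formula $\chi(\bar v)$.

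Let $\Theta$ be the set of conjunctions $\bigwedge_i\pm\psi_i$ that are consistent in $\mathbf M+\Gamma$. They are provably exhaustive and pairwise disjoint. Interpret $v_i$ as the set of those members of $\Theta$ in which $\psi_i$ has positive sign. If a Boolean formula $\pi$ then has value $a\subseteq\Theta$, its instance $\pi(\bar\psi)$ is provably equivalent to $\bigvee a$.

Consider a subformula $\nabla_s(\pi_1,\dots,\pi_n)$ of $\chi$, and let $a_i$ be the value of $\pi_i$. Put $\Phi=T(i\mapsto a_i)(s)$. By (∇1), the instance $\beta$ of this subformula is equivalent to $\nabla(T\bigvee)\Phi$. The lifted members of $\Phi$ are exactly the elements of $[\![\nabla_s]\!]_\Theta(\bar a)$.

Let $\alpha\in T\Theta$. If $\alpha\in[\![\nabla_s]\!]_\Theta(\bar a)$, then (∇1) gives $\nabla\alpha\preccurlyeq\beta$. Otherwise (∇4b) and (∇3) give $\beta\preccurlyeq\neg\nabla\alpha$. Thus $\nabla\alpha$ decides every modal atom of $\chi(\bar\psi)$ in the same way as $\alpha$ does. Since $\chi$ is $T$-valid, we obtain $\nabla\alpha\preccurlyeq\chi(\bar\psi)$. An application of (∇4a) finishes the proof. ∎

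For $\Gamma=\varnothing$ this is the completeness theorem of [13], with finite models as in [1]. The next example shows why it is useful that Theorem 3.5 applies to functors other than those of this section.

**Example 6.2.** The functor $B_N$ does not preserve weak pullbacks for $N\ge2$. Put $\Diamond=\Diamond_1$, and consider the axioms $\Diamond\Diamond_kp\to\Diamond_kp$ for $k\le N$. They are guarded by Example 3.4(4).

In a finite coalgebra validating them, $\zeta(x)(y)>0$ implies $\zeta(y)(z)\le\zeta(x)(z)$ for all $z$. Define a relation on $Y\times\{1,\dots,N\}$ by linking $(x,i)$ to $(z,j)$ iff $j\le\zeta(x)(z)$. This relation is transitive, and the projection to $Y$ preserves the truth of formulas with grades at most $N$.

We recover the finite model property of graded modal logic over transitive Kripke frames (see [12]). If Löb's axiom is added, the relation is also irreflexive, and we obtain completeness for finite strict partial orders.

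## 7. The scope of the theorem

### 7.1. A characterization of guarded logics

In this subsection $\Lambda$ is locally finite, and $L$ is a $T$-logic with a guard that dominates all modalities. We call $\mathbb Y$ a *dense retract* of $A$ if there is a dense retraction for $\Lambda$ from the Stone space of $A$ onto $\mathbb Y$. By (4.1), for a clopen upset $u$ the map $a\mapsto a\cap u$ is a homomorphism onto an algebra $A{\restriction}u$.

Let $\mathbb Y=(Y,\zeta)$ be a finite coalgebra, and use the formulas $\pi_y$ and $\pi_a$ of Lemma 2.5. For $t\in TY$, let $\tau_t$ be the conjunction of the formulas $\heartsuit(\pi_{\bar a})$ with $t\in[\![\heartsuit]\!]_Y(\bar a)$ and the negations of the others. By local finiteness, this conjunction is finite up to provable equivalence. In Moss' language one may take $\tau_t=\nabla(T\pi)t$.

For $y_0\in Y$, define the *canonical formula*
$$\gamma(\mathbb Y,y_0)=\pi_{y_0}\to\blacklozenge\bigvee_{y\in Y}\bigl(\pi_y\wedge\blacksquare\neg(\pi_y\wedge\tau_{\zeta(y)})\bigr).$$
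It is guarded, and its negation is equivalent to $\pi_{y_0}\wedge\delta$, where
$$\delta=\blacksquare\bigwedge_{y\in Y}\bigl(\pi_y\to\blacklozenge(\pi_y\wedge\tau_{\zeta(y)})\bigr).$$

**Theorem 7.1.** *The following are equivalent:*

1. *$L$ is guarded;*
2. *every dense retract of an $L$-algebra validates $L$;*
3. *$L$ is axiomatized by non-iterative formulas, $\blacksquare p\to\blacksquare\blacksquare p$, and canonical formulas.*

*Proof.* Clearly (3) implies (1), and (1) implies (2) by Proposition 5.3.

Assume (2). Let $\Gamma$ consist of all members of $L$ of the three kinds listed in (3), and put $L'=\mathbf L_T(\Gamma)\subseteq L$. Then $\blacksquare$ is a guard for $L'$ that dominates all modalities, and Theorem 3.5 applies to $L'$.

Suppose that $\varphi\in L\setminus L'$. Some finite coalgebra validating $\Gamma$ refutes $\varphi$ at a state $y_0$. Restrict its complex algebra to ${\uparrow}y_0$. By Lemma 2.5, the restriction is the complex algebra of a finite coalgebra $\mathbb Y$. This coalgebra validates $\Gamma$ and refutes $\varphi$, and $y_0$ sees all its states.

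The valuation $v_y\mapsto\{y\}$ refutes $\gamma=\gamma(\mathbb Y,y_0)$ in $\mathbb Y$. Hence $\gamma\notin\Gamma$, and so $\gamma\notin L$. Choose an $L$-algebra $A$ and a valuation refuting $\gamma$. Then $u=[\delta]$ is a clopen upset meeting $[\pi_{y_0}]$.

The sets $[\pi_y]\cap u$ are the fibres of a map $r:u\to Y$. By the definition of $\delta$, this map satisfies (R2) for the $L$-algebra $A{\restriction}u$. In particular there is an exact point $x$ over $y_0$. Since $y_0\in\blacklozenge\{y\}$ for all $y$, equivalence (5.1) gives $x\in\blacklozenge r^{-1}(y)$. So all fibres are nonempty, and (R1) follows from (R2).

Thus $\mathbb Y$ is a dense retract of $A{\restriction}u$. By (2) it validates $\varphi$, a contradiction. Therefore $L=L'$. ∎

### 7.2. Subframe logics

Take the power set functor with $\Lambda=\{\Box\}$, so that the $T$-logics are the normal modal logics. Over K4 we use the guard $p\wedge\Box p$.

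For an element $s$ of a K4 algebra $A$, let $A_s$ be the algebra of elements below $s$, with $\Diamond_sa=s\cap\Diamond a$. It is again a K4 algebra. The element $s$ is *cofinal* if $s\subseteq\blacksquare\blacklozenge s$. A logic $L\supseteq\mathrm{K4}$ is a *cofinal subframe logic* if $A_s$ is an $L$-algebra whenever $A$ is one and $s$ is cofinal [23, 2].

**Proposition 7.2.** *The guarded logics above K4 are precisely the cofinal subframe logics.*

*Proof.* We use Theorem 7.1 and the K4 identity $\Diamond\blacklozenge a=\Diamond a$.

Let $L$ be a cofinal subframe logic, and let $r$ be a dense retraction from an $L$-algebra $A$ onto $\mathbb Y$. The set $s$ of exact points is clopen, and it is cofinal by (R2). By (R1), $h(a)=s\cap r^{-1}a$ is a Boolean embedding of $PY$ into $A_s$. Since $h(a)\subseteq r^{-1}a\subseteq\blacklozenge h(a)$, we have
$$\Diamond_sh(a)=s\cap\Diamond r^{-1}a=h(\Diamond a).$$
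So $PY$ embeds into an $L$-algebra, and $\mathbb Y$ validates $L$.

Conversely, let $L$ be guarded, and let $s$ be cofinal in an $L$-algebra $A$. After restricting $A$ to $\blacksquare\blacklozenge s$, which does not change $A_s$, we may assume that $\blacklozenge s=X$. Suppose that $A_s$ refutes $\varphi$. Proposition 5.2, applied to the K4 algebra $A_s$, gives a dense retraction $r:s\to Y$ onto a coalgebra refuting $\varphi$.

Order $Y$ linearly, and extend $r$ to $\bar r:X\to Y$ by sending each $x\notin s$ to the first $y$ such that $x$ sees $r^{-1}(y)$. Then $r^{-1}a\subseteq\bar r^{-1}a\subseteq\blacklozenge r^{-1}a$, and so $\Diamond\bar r^{-1}a=\Diamond r^{-1}a$. Hence points exact for $r$ are exact for $\bar r$, and $\bar r$ is a dense retraction. It follows that $\mathbb Y$ validates $L$, so $\varphi\notin L$. ∎

Thus Theorem 3.5 contains the theorem of Fine and Zakharyaschev. It also transfers that theorem to other functors.

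**Corollary 7.3.** *Let $T$ be standard and preserve weak pullbacks, and let $\Lambda$ contain the support box. For every cofinal subframe logic $L_0\supseteq\mathrm{K4}$, the logic $\mathbf L_T(L_0)$ is complete for the finite $T$-coalgebras whose support relation validates $L_0$.*

*Proof.* By Proposition 7.2, $L_0$ has a guarded axiomatization $\Gamma$, and it involves only $\Box$. Since the support box is normal, $\mathbf L_T(\Gamma)=\mathbf L_T(L_0)$, and $\Gamma$ remains guarded for this logic. Apply Theorem 3.5. ∎

### 7.3. The role of the three conditions

Guardedness involves three conditions: domination, monotonicity, and transitivity of the guard. We show that none can be omitted.

**Proposition 7.4.** *There is a $k$ such that, for $TX=X^k\times PX$, each of the following changes admits a finite set of axioms whose logic is undecidable and is not complete for its finite coalgebras:*

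1. *allowing undominated modalities in the formulas $\varphi_i$ of Definition 3.3;*
2. *not requiring $\chi$ to be monotone;*
3. *not requiring $\blacksquare p\to\blacksquare\blacksquare p$.*

*Proof.* By the Novikov–Boone theorem [20] there is a finitely presented group $G$ with undecidable word problem. Take a finite monoid presentation of $G$ whose relations have the form $w=1$. Let $a_0=1,a_1,\dots,a_k$ be the distinct values of the generators and of all prefixes of the relators. Then $G$ is presented as a monoid by $a_1,\dots,a_k$ and the true equations $a_ia_j=a_l$, where $i,j\ge1$ and $l\ge0$. Below, $(i,j,l)$ ranges over these equations.

Let $\bigcirc_1,\dots,\bigcirc_k$ be the next-step modalities of $X^k$; they commute with the Boolean connectives. Let $U$ be the box of $PX$. Put $\bigcirc_0p=p$, and define $\bigcirc_w$ for words $w$ by composition. Let $\mathbb G$ be the coalgebra on $G$ in which the $i$-th successor of $g$ is $ga_i$, and $U$ ranges over all of $G$. All axioms below are valid in $\mathbb G$.

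(1) Take $\blacksquare p=p$ and the axioms $\bigcirc_lp\to\bigcirc_i\blacksquare{\bigcirc_j}p$. Substituting $\neg p$ for $p$ gives the converse implications. Hence $\bigcirc_wp\leftrightarrow\bigcirc_{w'}p$ is derivable if $w=w'$ in $G$. Otherwise it fails in $\mathbb G$.

(2) Take $\blacksquare=U$, with the S4 laws, the axioms $Up\to\bigcirc_ip$, and
$$U(q\leftrightarrow\bigcirc_jp)\to(\bigcirc_iq\leftrightarrow\bigcirc_lp).$$
Substituting $\bigcirc_jp$ for $q$ gives $\bigcirc_i{\bigcirc_j}p\leftrightarrow\bigcirc_lp$, and we conclude as in (1).

(3) Take $\blacksquare p=\bigwedge_{m=0}^k\bigcirc_mp$, which is normal and reflexive and dominates each $\bigcirc_i$. Put $\sigma_i(q)=\bigcirc_iq\wedge\bigwedge_{0\le m\le k,\,m\ne i}\bigcirc_m\neg q$. The axioms are
$$Up\to p,\qquad Up\to U\blacksquare p,\qquad \sigma_i(q)\wedge\bigcirc_lp\to\blacksquare(q\to\bigcirc_jp).$$
A graph of bounded degree has a finite proper colouring. So $G$ has a finite colouring in which $ga_0,\dots,ga_k$ have distinct colours for every $g$. Take a variable $q_c$ for each colour, and let $\theta=\bigwedge_{i\ge1}\bigvee_c\sigma_i(q_c)$.

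The third axiom, used with $p$ and with $\neg p$, yields $\theta\to(\bigcirc_i{\bigcirc_j}p\leftrightarrow\bigcirc_lp)$. The first two yield $U\theta\to\bigcirc_w\theta$ for every word $w$. Hence
$$U\theta\to(\bigcirc_wp\leftrightarrow\bigcirc_{w'}p)$$
is derivable if $w=w'$ in $G$. Otherwise it fails in $\mathbb G$ with the chosen colouring.

All three logics are therefore undecidable. They are recursively enumerable, so completeness for their finite coalgebras would make them decidable. ∎

### 7.4. Complexity

The non-elementary bound in Theorem 3.5 cannot be replaced by an elementary one. To see this, we use the logic $\mathrm K\times\mathrm K$ of products of two Kripke frames. It is axiomatized by the two commutativity axioms and the Church–Rosser axiom [9], and its satisfiability problem is non-elementary [10].

**Proposition 7.5.** *For $TX=(PX)^4$ there is a finitely axiomatized guarded logic that is not decidable in elementary time.*

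*Proof.* Call the four boxes $\Box_1,\Box_2,\Box_3$ and $\blacksquare$. Abbreviate
$$\lambda(q)=\Box_1q\wedge\Box_2q\wedge\Box_3\neg q,\qquad \psi^q=\blacksquare(q\to\psi).$$
Let $L$ have the S4 laws for $\blacksquare$, the axioms $\blacksquare p\to\Box_ip$ for $i=1,2$, and
$$\lambda(q)\to\Box_i(\Box_jp)^q\vee\Diamond_j(\Diamond_i\neg p)^q\qquad(\{i,j\}=\{1,2\}),$$
$$\lambda(q)\to\Box_1(\Diamond_2p)^q\vee\Box_2(\Diamond_1\neg p)^q .$$
These axioms are guarded. With the superscripts erased, their consequents are the axioms of $\mathrm K\times\mathrm K$.

Given a formula $\varphi$ in $\Box_1,\Box_2$ of modal depth $n$, take fresh variables $q_m$ and put
$$\varphi^*=\varphi\wedge q_0\wedge\blacksquare\Bigl(\neg q_{2n+1}\wedge\bigwedge_{m\le2n}(q_m\to\lambda(q_{m+1}))\Bigr).$$
We show that $\varphi$ is satisfiable in a product iff $\varphi^*$ is $L$-consistent.

Suppose that $\varphi$ is satisfiable in a product. By unravelling and truncating the factors, it holds at the root of a product of two trees of depth at most $n$. Let the *level* of a point be the sum of its two depths. Let $\blacksquare$ range over the point itself and all points of higher level, and let $\Box_3$ range over the points at least two levels higher.

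If $\lambda(q)$ holds at $x$, then $\psi^q$ and $\psi$ are equivalent at every $\Box_1$- or $\Box_2$-successor of $x$. So this frame validates $L$. Interpreting $q_m$ as level $m$ makes $\varphi^*$ true at the root.

Conversely, if $\varphi^*$ is consistent, then by Theorem 3.5 it holds at a point of a frame validating $L$. Every point reachable from there by $\Box_1$- and $\Box_2$-steps satisfies $q_m$ and $\lambda(q_{m+1})$ for some $m\le2n$. At points where $q$ holds, $\psi^q$ implies $\psi$. Hence the bimodal frame of reachable points validates the axioms of $\mathrm K\times\mathrm K$. Since it satisfies $\varphi$, this formula is satisfiable in a product. ∎

## 8. Conclusions

**Summary of results.** We have given a syntactic class of iterative axioms for which completeness, the finite model property and decidability can be proved uniformly in the type functor (Theorem 3.5). The result applies in particular to the calculus for the cover modality (Corollary 6.1). The main auxiliary results are:

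1. the existence of settled partitions (Theorem 4.3);
2. the characterization of guarded logics by dense retracts and by canonical formulas (Theorem 7.1);
3. the identification of guarded logics above K4 with cofinal subframe logics (Proposition 7.2);
4. the undecidability and complexity results delimiting the theorem (Propositions 7.4 and 7.5).

**Related work.** Our proof builds on two classical ideas. Reading off the structure of a finite model from one chosen point in each cell goes back to Lewis [15]; coalgebraic versions appear in [21, 1]. Moving upwards in a transitive frame until the set of visible colours stabilizes underlies the work of Fine [7] and Zakharyaschev [23]; see also [3], and [2] for an algebraic treatment. The formulas of Section 7.1 are modelled on their subframe formulas. What is added here is a construction that carries out both steps at once for arbitrary operations, together with the class of axioms that it preserves.

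The closest coalgebraic work is that of Pattinson and Schröder [19]. Theorem 4.3 is a new source of the finite algebras that their approach requires; we do not claim that guardedness subsumes their sufficient conditions. Recent finite model theorems for weakened forms of transitivity [6, 11] concern a single normal box, and go in a different direction from ours.

**Future research.** One may ask for a version with several guards. Some restriction is necessary: three S5 boxes with the Church–Rosser axioms give an undecidable logic [16], and each of these axioms is equivalent to one in which every nested modality is guarded by its own box. The case of a chain of guards, each dominating the next, remains open.

A second question is which infinite axiom schemes can be treated for functors that do not preserve finite sets, such as the distribution functor. Finally, it would be interesting to combine guarded axioms with fixpoint operators.
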